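\documentclass[10pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xl}{{x,\lambda}}
\newcommand{\ths}{{\widetilde{H}^s(\Omega)}}
\newcommand{\Hs}{{\dot H^s}}
\newcommand{\Ds}{(-\Delta)^{s}}
\newcommand{\ds}{(-\Delta)^{s/2}}
\newcommand{\Dn}{(-\Delta)^{\nu/2}}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\Na}{{\mathcal N_a}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm{d}}
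\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fractional Brezis--Nirenberg in the full low-dimensional range]{Green's function bounds and blow-up asymptotics for the fractional Brezis--Nirenberg problem in the full low-dimensional range}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Fractional Laplacian; Brezis--Nirenberg problem; critical functions; Robin function; Hardy--Littlewood--Sobolev inequality; energy asymptotics.}

\begin{abstract}
Let $s\in(0,1]$ and $2s<N<4s$. We determine the leading order of the Brezis--Nirenberg energy $S(b)$, and the blow-up profile of almost-minimizers, for all potentials $b$ close to a critical function $a$. Such results were known for $b=a+\eps V$ when $N>8s/3$ and $a$ is a $C^1$ function which is negative on the zero set of its Robin function. We remove the restriction on the dimension and the $C^1$ assumption, show that the sign condition always holds, and settle the borderline perturbations left open in earlier work. The last two results appear to be new also for the Laplacian in $\R^3$. The key fact is that the Green's function of $\Ds+a$ lies below the free one as soon as the Robin function is nonnegative. It also yields a quantitative version of Druet's theorem on arbitrary bounded open sets.
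\end{abstract}

\maketitle

\section{Introduction and main results}

Let $s\in(0,1]$, let $N$ be an integer with $2s<N<4s$, and let $\Omega\subset\R^N$ be a nonempty bounded open set. We put
\[ p:=\frac{2N}{N-2s},\qquad \nu:=N-2s,\qquad \tau:=4s-N, \]
so that $0<\nu,\tau<2$ and $\nu+\tau=2s$. For $a\in L^\infty(\Omega)$ we are interested in
\begin{equation}\label{S(a)}
S(a):=\inf_{0\neq u\in\ths}\mathcal S_a[u],\qquad \mathcal S_a[u]:=\frac{\E_a[u]}{\|u\|_p^2},\qquad \E_a[u]:=\int_{\R^N}|\ds u|^2+\int_\Omega au^2 .
\end{equation}
Here $\ths$ consists of the functions in $H^s(\R^N)$ which vanish a.e.\ outside $\Omega$. If $s=1$, then $N=3$, and for Lipschitz $\Omega$ this space is $H^1_0(\Omega)$. One always has $S(a)\le S$, where $S$ is the sharp Sobolev constant of $\R^N$. Brezis and Nirenberg \cite{BN} discovered that in dimension three it takes more than a negative value of $a$ to make this inequality strict. The study of the fractional problem was begun by Servadei and Valdinoci \cite{SV13,SV15}.

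We call $a$ \emph{coercive} if $\E_a\geq c\,\E_0$ on $\ths$ for some $c>0$; this is equivalent to $S(a)>0$. In that case $\Ds+a$ has a Dirichlet Green's function, which we normalize by $(\Ds+a)G_a(x,\cdot)=\gamma\delta_x$ with $\gamma=2^{2s}\pi^{N/2}\Gamma(s)/\Gamma(\nu/2)$. Its regular part and its \emph{Robin function} are given by
\[ G_a(x,y)=|x-y|^{-\nu}-H_a(x,y),\qquad \phi_a(x):=H_a(x,x); \]
see Appendix \ref{app:green}. For $s=1$, Druet \cite{Dr} proved the conjecture of Brezis \cite{Br} that $S(a)<S$ exactly when $\phi_a$ is negative somewhere. A second proof is due to Esposito \cite{Es}, and the case $s<1$ to De Nitti and K\"onig \cite{DK}. The potentials at the threshold are described by the following notion of Hebey and Vaugon \cite{HV}.

\begin{definition}[Critical function]
A function $a\in C(\overline\Omega)$ is \emph{critical} if $S(a)=S$, while $S(\tilde a)<S$ whenever $\tilde a\in C(\overline\Omega)$ satisfies $\tilde a\le a$ and $\tilde a\not\equiv a$.
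\end{definition}

For critical $a$ and $V\in L^\infty(\Omega)$, let
\[ \Na:=\{x\in\Omega:\phi_a(x)=0\},\qquad Q_V(x):=\int_\Omega V(y)G_a(x,y)^2\dd y. \]
The behavior of $S(a+\eps V)$ and of its almost-minimizers as $\eps\to0+$ was found by Frank, K\"onig and Kova\v r\'{\i}k \cite{FKK} for $s=1$, and in \cite[Theorems 1.4--1.6]{DK} for $s<1$. Recently Vaira, Wu and Yang \cite{VWY} treated the analogous problem with a Hartree denominator. These works leave three points open.
\begin{enumerate}
\item[(a)] The argument of \cite{DK} needs $N>8s/3$, and that of \cite{VWY} needs $N>5s/2$. The authors of \cite{DK} expect their theorems to hold down to $N>2s$.
\item[(b)] All three papers assume that $a\in C^1(\Omega)$ and that $a<0$ on $\Na$. Only $a\le0$ on $\Na$ was known to follow from criticality.
\item[(c)] When $\min_\Na Q_V=0$, none of them decides whether $S(a+\eps V)<S$.
\end{enumerate}
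In this paper we resolve all three.

\subsection{Main results}

Everything rests on the fact that a lower bound for $H_a$ on the diagonal propagates to all of $\Omega\times\Omega$. We write $D$ for the diameter of $\Omega$, and $m(a):=\sup_\Omega(\phi_a)_-$, where $t_-=\max\{-t,0\}$.

\begin{theorem}[Pointwise bound on the regular part]\label{thm:H}
There is $c_0>0$, depending only on $N$ and $s$, with the following property. If $a\in L^\infty(\Omega)$ is coercive and $m(a)D^\nu\le\frac14$, then
\begin{equation}\label{Hbound}
H_a(x,y)\geq c_0D^{-2s}|x-y|^\tau-2m(a)\qquad\text{for all }x,y\in\Omega.
\end{equation}
\end{theorem}

This gives a proof of Druet's theorem that uses neither blow-up analysis nor any regularity of $\Omega$. It also gives a quantitative form of that theorem, and the sign condition in (b).

\begin{theorem}[Quantitative characterization of criticality]\label{thm:druet}
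For coercive $a\in L^\infty(\Omega)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\phi_a(x)<0$ for some $x\in\Omega$;
\item[(ii)] $S(a)<S$;
\item[(iii)] $S(a)$ is attained;
\item[(iv)] $G_a(x,y)>|x-y|^{-\nu}$ for some $x\ne y$ in $\Omega$.
\end{enumerate}
Moreover, there are $C,c_1>0$ depending only on $N$ and $s$ such that
\begin{equation}\label{quant}
S-S(a)\le C\big(m(a)D^\nu\big)^{2s/\tau},
\end{equation}
and such that, if $S(a)=S$, then $a(x)\le-c_1D^{-2s}$ at every zero $x$ of $\phi_a$ at which $a$ is continuous.
\end{theorem}

For the asymptotic results we make the mild assumption
\begin{equation}\label{Omega}
\sup_{r>0}\,r^{2s-2N}|B_r(\xi)\setminus\Omega|=\infty\qquad\text{for every }\xi\in\partial\Omega,
\end{equation}
which holds for all Lipschitz domains. Its only use is to make $H_a$ blow up at the boundary points of the diagonal. Some assumption of this kind is needed, since deleting a point from $\Omega$ does not affect $S(\cdot)$ but may make $\Na$ empty.

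Let \eqref{Omega} hold and let $a$ be critical. Then $\Na$ is compact and nonempty, and $a<0$ on $\Na$. If $b$ is close to $a$ in $L^\infty(\Omega)$, the set $\{\phi_b<0\}$ lies close to $\Na$ (see Section \ref{ssec:prelim}). On this set we define
\[ \Lambda_b(x):=\frac{|\gamma\phi_b(x)|^{2s/\tau}}{|a(x)|^{\nu/\tau}},\qquad \lambda_b(x):=\left(\frac{2s\,\kappa\,|a(x)|}{\nu\,|\gamma\phi_b(x)|}\right)^{1/\tau}, \]
and we put $\Lambda(b):=\sup\Lambda_b$, with $\Lambda(b):=0$ if $\phi_b\geq0$. The relevant constants are
\begin{equation}\label{constants}
A:=\int_{\R^N}\frac{\mathrm dy}{(1+|y|^2)^N},\qquad \kappa:=\frac{2\pi^{N/2}\,\Gamma(1-\frac\tau2)}{\tau\,\Gamma(\nu)},\qquad \sigma:=A^{-2/p}\,\frac{\tau}{2s}\Big(\frac{\nu}{2s\kappa}\Big)^{\nu/\tau}.
\end{equation}

\begin{theorem}[Energy asymptotics]\label{thm:energy}
Let $2s<N<4s$, assume \eqref{Omega}, and let $a$ be critical. Then
\[ S-S(b)=(\sigma+o(1))\,\Lambda(b)\qquad\text{as }\|b-a\|_\infty\to0. \]
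\end{theorem}

In particular, the exponent in \eqref{quant} is optimal. The error in Theorem \ref{thm:energy} is relative, so the theorem gives the leading term however small $\Lambda(b)$ is. To spell out the case $b=a+\eps V$, let
\[ R_V(x):=\gamma^{-1}\iint_{\Omega\times\Omega}G_a(x,y)V(y)G_a(y,z)V(z)G_a(z,x)\dd y\dd z . \]
Since $G_a$ is a positive definite kernel, $R_V(x)>0$ unless $VG_a(x,\cdot)=0$ a.e. If $s<1$ or $\Omega$ is connected, then $G_a>0$ by the strong maximum principle, so $R_V>0$ for every $V\not\equiv0$.

\begin{theorem}[Linear perturbations]\label{thm:V}
Under the assumptions of Theorem \ref{thm:energy}, let $V\in L^\infty(\Omega)$. Then
\begin{equation}\label{limV}
\lim_{\eps\to0+}\frac{S-S(a+\eps V)}{\eps^{2s/\tau}}=\sigma\max_{x\in\Na}\frac{Q_V(x)_-^{2s/\tau}}{|a(x)|^{\nu/\tau}} .
\end{equation}
\begin{enumerate}
\item[(i)] If $\min_\Na Q_V<0$, then $S(a+\eps V)<S$ for all $\eps>0$.
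\item[(ii)] If $\min_\Na Q_V>0$, then $S(a+\eps V)=S$ for all small $\eps>0$.
\item[(iii)] Let $\min_\Na Q_V=0$ and $Z:=\Na\cap\{Q_V=0\}$. If $R_V\not\equiv0$ on $Z$, then $S(a+\eps V)<S$ for all $\eps>0$, and $S-S(a+\eps V)\gtrsim\eps^{4s/\tau}$ as $\eps\to0+$. If at each point of $Z$ the function $Q_V$ is differentiable and $\phi_a$ is twice differentiable with invertible Hessian, then
\[ \lim_{\eps\to0+}\frac{S-S(a+\eps V)}{\eps^{4s/\tau}}=\sigma\max_{Z}\frac{\big(R_V+\frac1{2\gamma}\nabla Q_V\cdot(\nabla^2\phi_a)^{-1}\nabla Q_V\big)^{2s/\tau}}{|a|^{\nu/\tau}} . \]
\end{enumerate}
\end{theorem}

The constant $\sigma$ agrees with $\sigma_{N,s}$ in \cite{DK}. For $s=1$ it equals $(3/S)^{1/2}/(8\pi^2)$, as in \cite{FKK}.

We turn to almost-minimizers. Let $U_\xl(y):=\lambda^{\nu/2}(1+\lambda^2|y-x|^2)^{-\nu/2}$, let $PU_\xl$ be its orthogonal projection from $\Hs(\R^N)$ onto $\ths$, and let
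\[ \psi^b_\xl:=PU_\xl+\lambda^{-\nu/2}\big(H_0(x,\cdot)-H_b(x,\cdot)\big). \]
This is the trial function of \cite{FKK,DK}.

\begin{theorem}[Concentration of almost-minimizers]\label{thm:profile}
Under the assumptions of Theorem \ref{thm:energy}, let $b_n\to a$ in $L^\infty(\Omega)$ with $S(b_n)<S$, and let $u_n\in\ths$ satisfy
\begin{equation}\label{almost}
\mathcal S_{b_n}[u_n]-S(b_n)=o\big(S-S(b_n)\big),\qquad \|u_n\|_p^p=A .
\end{equation}
Then for large $n$ there are $x_n\in\{\phi_{b_n}<0\}$ and $\lambda_n>0$ such that
\begin{equation}\label{profile}
u_n=\pm\psi^{b_n}_{x_n,\lambda_n}+r_n,\qquad \|\ds r_n\|_2^2=o\big(S-S(b_n)\big),
\end{equation}
and
\[ \dist(x_n,\Na)\to0,\qquad \Lambda_{b_n}(x_n)/\Lambda(b_n)\to1,\qquad \lambda_n/\lambda_{b_n}(x_n)\to1 . \]
Suppose that $b_n=a+\eps_nV$ with $\eps_n\to0+$ and $\min_\Na Q_V<0$. Then \eqref{profile} also holds with $\psi^a$ in place of $\psi^{b_n}$, and $\phi_a(x_n)=o(\eps_n)$. Along a subsequence, $x_n$ converges to a point $x_0$ at which the maximum in \eqref{limV} is attained, and $\eps_n\lambda_n^\tau\to 2s\kappa|a(x_0)|/(\nu|Q_V(x_0)|)$.
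\end{theorem}

The profile in \cite[Theorem 1.6]{DK} is slightly different. Let $\Pi_\xl$ be the orthogonal projection in $\ths$ onto the span of $PU_\xl$, $\partial_\lambda PU_\xl$ and the $\partial_{x_i}PU_\xl$. That theorem asserts, for $N>8s/3$, that
\begin{equation}\label{DKprofile}
u_n=\alpha_n\Big(PU_{x_n,\lambda_n}+\lambda_n^{-\nu/2}(1-\Pi_{x_n,\lambda_n})\big(H_0(x_n,\cdot)-H_a(x_n,\cdot)\big)+r_n\Big)
\end{equation}
with $\|\ds r_n\|_2^2=o(\eps_n^{2s/\tau})$. In this form the statement is false for every $N\le8s/3$, so the change of profile in Theorem \ref{thm:profile} is necessary.

\begin{proposition}[Failure of the projected profile]\label{prop:fail}
Let $2s<N\le8s/3$, and let $u_n$ be as in the last part of Theorem \ref{thm:profile}. If \eqref{DKprofile} holds with $|\alpha_n|\to1$, $x_n\to x_0\in\Na$ and $\lambda_n\sim\eps_n^{-1/\tau}$, then for large $n$
\[ \|\ds r_n\|_2^2\gtrsim\eps_n^{3\nu/\tau}\geq\eps_n^{2s/\tau}. \]
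\end{proposition}

Finally, our results carry over to the problem of \cite{VWY}. For $0<\mu<N$ and $q=(2N-\mu)/\nu$, let
\[ \|u\|_{(\mu)}:=c_\mu\left(\iint\frac{|u(y)|^q|u(z)|^q}{|y-z|^\mu}\dd y\dd z\right)^{1/2q}, \]
where $c_\mu$ is fixed by $\|U_{0,1}\|_{(\mu)}=\|U_{0,1}\|_p$. Put $\mathcal S^\mu_b[u]:=\E_b[u]/\|u\|_{(\mu)}^2$, and let $S^\mu(b)$ be the infimum of this quotient.

\begin{corollary}[Hartree denominator]\label{cor:hartree}
Let $2s<N<4s$ and $0<\mu<N$. The functionals $S^\mu(\cdot)$ and $S(\cdot)$ have the same critical functions. Theorems \ref{thm:energy}, \ref{thm:V} and \ref{thm:profile} remain true with $S^\mu(b)$ and $\mathcal S^\mu_b$ in place of $S(b)$ and $\mathcal S_b$.
\end{corollary}

Let us explain the method. The papers \cite{FKK,DK,VWY} expand the quotient around a bubble. As $N$ approaches $2s$, more and more terms of this expansion have to be followed. We work instead with the dual problem of maximizing $\iint fG_bf$ on the unit sphere of $L^{p'}$. There, the domain and the potential enter only through the quadratic term $\iint fH_bf$. Theorem \ref{thm:H} bounds the kernel of this term from below, which allows us to pass to the blow-up limit without any information on the tails of $f$.

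To prove Theorem \ref{thm:H}, we fix $x$ and regard the ratio $w=|x-\cdot|^{\nu}G_a(x,\cdot)$ as a function of the variable obtained by inversion about $x$. We show that $1-w^2$ is superharmonic for the operator $\Dn$ if $\phi_a\geq0$. This operator is nonlocal even when $s=1$. The maximum principle and a barrier then give \eqref{Hbound}. Here we use $s\le1$ in an essential way, and we make no claim about $s>1$.

Several ingredients are borrowed. Benguria, Frank and Loss \cite{BFL} obtained a sharp Sobolev constant by combining a pointwise bound on an explicit Green's function with Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Li}. The nonlocal ground state representation is taken from Frank, Lieb and Seiringer \cite{FLS}. Estimating the Robin function by trial functions is in the spirit of Hermann and Humbert \cite{HH}. The transfer of the stability inequality of \cite{BE,CFW} to the dual problem follows an idea of Carlen \cite{Ca}.

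\subsection{Notation}

We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of the varying parameters, and $f\sim g$ if also $g\lesssim f$. We set $p'=p/(p-1)$, so that $N/p'=N-\nu/2$. The space $\Hs$ consists of the $u\in L^p(\R^N)$ with $\|u\|^2:=\E_0[u]<\infty$, and $\E_b[u,v]$ is the bilinear form of $\E_b$. For coercive $b$ and $f\in L^{p'}$, the function $L_b^{-1}f\in\ths$ is defined by $\E_b[L_b^{-1}f,\varphi]=\int f\varphi$ for all $\varphi\in\ths$.

Let $\Phi(y):=|y|^{-\nu}$ and $\Phi_x:=\Phi(\cdot-x)$. We extend $G_b$ by zero outside $\Omega\times\Omega$ and write $G_b^x:=G_b(x,\cdot)$ and $H_b^x:=\Phi_x-G_b^x$. For a kernel $K$ we put $K[f]:=\iint f(y)K(y,z)f(z)\dd y\dd z$; the symbol $\Phi[f]$ refers to the kernel $\Phi(y-z)$.

Let $U:=U_{0,1}$, $f_\xl:=U_\xl^{p-1}$ and $M:=\int U^{p-1}$. We recall that $\Ds U=c_{N,s}U^{p-1}$ and
\begin{equation}\label{relations}
\Phi*f_\xl=MU_\xl,\qquad \gamma=c_{N,s}M,\qquad A=\int U^p,\qquad S=c_{N,s}A^{1-2/p}.
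\end{equation}

\section{Proof of the upper bound}\label{sec:UB}

\subsection{The dual problem}

Let $b$ be coercive. Since $G_b$ is the kernel of $\gamma L_b^{-1}$, we have for $f\in L^{p'}$ and $u\in\ths$
\begin{equation}\label{legendre}
2\int fu-\E_b[u]\le\gamma^{-1}G_b[f],\qquad \Big(\int fu\Big)^2\le\gamma^{-1}G_b[f]\,\E_b[u],
\end{equation}
with equality for $u=L_b^{-1}f$. Let $\mathcal F:=\{f\geq0:\int_{\R^N}f^{p'}=A\}$. From \eqref{legendre}, $G_b\geq0$ and \eqref{relations} we get
\begin{equation}\label{dual}
\sup_{f\in\mathcal F}G_b[f]=\frac{\gamma A^{2/p'}}{S(b)}=MA\,\frac S{S(b)},
\end{equation}
and the supremum may be restricted to functions vanishing outside $\Omega$. The sharp Hardy--Littlewood--Sobolev inequality \cite{Li} states that $\Phi[f]\le MA$ on $\mathcal F$, with equality for $f=f_\xl$. We therefore define
\[ \J_b[f]:=S\Big(1-\frac{G_b[f]}{MA}\Big),\qquad \mathcal D[f]:=S\Big(1-\frac{\Phi[f]}{MA}\Big)\geq0 . \]
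Then
\begin{equation}\label{J}
\inf_{\mathcal F}\J_b=S-\frac{S^2}{S(b)},\qquad \J_b[f]=\mathcal D[f]+\frac{\gamma A^{-2/p}}{M^2}H_b[f]\quad\text{if $f=0$ outside $\Omega$}.
\end{equation}
Since $\E_b[|u|]\le\E_b[u]$, the second inequality in \eqref{legendre} also gives
\begin{equation}\label{Ju}
\J_b\big[|u|^{p-1}\big]\le S-\frac{S^2}{\mathcal S_b[u]}\qquad\text{for $u\in\ths$ with $\|u\|_p^p=A$}.
\end{equation}

\subsection{The dual energy of a bubble}

Given $a$, we set
\[ \mathcal R_b(x,\lambda):=A^{-2/p}\big(\gamma\phi_b(x)\lambda^{-\nu}-\kappa\,a(x)\lambda^{-2s}\big). \]

\begin{proposition}\label{prop:UB}
Let $a\in L^\infty(\Omega)$ be coercive. Let $b_n\to a$ in $L^\infty(\Omega)$, $x_n\to x_0\in\Omega$ and $\lambda_n\to\infty$.
\begin{enumerate}
\item[(i)] We have $\J_{b_n}[f_{x_n,\lambda_n}]\le(\gamma A^{-2/p}\phi_a(x_0)+o(1))\lambda_n^{-\nu}$.
\item[(ii)] If $a$ is continuous at $x_0$ and $\phi_{b_n}(x_n)=\mathcal O(\lambda_n^{-\tau})$, then $\J_{b_n}[f_{x_n,\lambda_n}]\le\mathcal R_{b_n}(x_n,\lambda_n)+o(\lambda_n^{-2s})$.
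\end{enumerate}
\end{proposition}

By (i) and \eqref{J}, we always have $S(a)\le S$, and $S(a)<S$ if $\phi_a$ is negative somewhere.

Here and in Section \ref{sec:LB2} we use the rescaled kernels
\begin{equation}\label{Kn}
K_n(y,z):=\lambda_n^\tau H_{b_n}\big(x_n+y/\lambda_n,\,x_n+z/\lambda_n\big),\qquad \varrho_n(y):=K_n(y,y).
\end{equation}
If $a$ is continuous at $x_0$, Lemma \ref{lem:diag} gives
\begin{equation}\label{Kexp}
\begin{split}
K_n(y,z)&=\tfrac12\big(\varrho_n(y)+\varrho_n(z)\big)-\big(d_{N,s}\,a(x_0)+o(1)\big)|y-z|^\tau,\\
\varrho_n(y)+\varrho_n(-y)&=2\varrho_n(0)+o(1)|y|^\tau .
\end{split}
\end{equation}
The terms $o(1)$ tend to zero locally uniformly. They are uniformly bounded for $|y|,|z|\le r\lambda_n$ if $r>0$ is small.

\begin{proof}[Proof of Proposition \ref{prop:UB}]
Fix a small $r>0$, and let $\bar f_n$ be the restriction of $f_{x_n,\lambda_n}$ to $B_r(x_n)$. By \eqref{relations},
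\[ \Phi[\bar f_n]\geq MA-2M\int_{|y|>r\lambda_n}U^p=MA-\mathcal O(\lambda_n^{-N}). \]
Since $G_{b_n}\geq0$, we have $G_{b_n}[f_{x_n,\lambda_n}]\geq\Phi[\bar f_n]-H_{b_n}[\bar f_n]$. After a change of variables this becomes
\[ \J_{b_n}[f_{x_n,\lambda_n}]\le\frac{\gamma A^{-2/p}}{M^2}\,\lambda_n^{-2s}K_n\big[U^{p-1}\one_{B_{r\lambda_n}}\big]+\mathcal O(\lambda_n^{-N}). \]
By Lemma \ref{lem:green}, $H_{b_n}\to H_a$ uniformly and $H_a$ is continuous. Hence (i) follows by dominated convergence.

For (ii), note that $U^{p-1}$ is even and that $|y|^\tau U^{p-1}$ is integrable, because $\tau<2s$. Thus \eqref{Kexp}, dominated convergence and Lemma \ref{lem:const} give
\[ K_n\big[U^{p-1}\one_{B_{r\lambda_n}}\big]=M^2\big(\varrho_n(0)-\gamma^{-1}\kappa\,a(x_0)\big)+o(1). \]
As $\varrho_n(0)=\lambda_n^\tau\phi_{b_n}(x_n)$ and $N>2s$, this proves (ii).
\end{proof}

\section{Proof of the lower bound I: a pointwise estimate}\label{sec:LB1}

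In this section we prove Theorem \ref{thm:H}. Let $a\in L^\infty(\Omega)$ be coercive. By translation and scaling we may assume that $D=1$ and that the point $x$ in \eqref{Hbound} is the origin.

\subsection{Inversion}

Let $y^*:=y/|y|^2$ and $\Omega^*:=\{y\neq0:y^*\in\Omega\}$. This is an open set which does not meet $B_1$. The Kelvin transform $\mathcal Ku(y):=|y|^{-\nu}u(y^*)$ is an isometric involution of $\Hs$. This is dual to the invariance of $\Phi[f]$ under $f\mapsto|y|^{-N-2s}f(y^*)$, which follows from $|y^*-z^*|=|y-z|/(|y||z|)$. The transform maps $\ths$ onto
\[ X^*:=\{u\in\Hs:u=0\text{ a.e.\ outside }\Omega^*\}. \]
For $u\in X^*$ and $y,z\in\Omega^*$ we put
\[ a^*(y):=|y|^{-4s}a(y^*),\qquad \E^*[u]:=\E_0[u]+\int_{\Omega^*}a^*u^2,\qquad H^*(y,z):=\Phi(y)\Phi(z)H_a(y^*,z^*). \]
Then $\E^*[u]=\E_a[\mathcal Ku]$. The first inequality in \eqref{legendre} turns into
\begin{equation}\label{legendre*}
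2\int fu-\E^*[u]\le\gamma^{-1}\big(\Phi[f]-H^*[f]\big),
\end{equation}
valid for $u\in X^*$ and $f\in L^{p'}$ vanishing outside $\Omega^*$.

The functions we shall study are
\[ k:=\mathcal K\big(H_a(0,\cdot)\big),\qquad w:=1-k=\mathcal K\big(G_a(0,\cdot)\big),\qquad F:=1-w^2=2k-k^2 . \]
By Lemma \ref{lem:green}, $w$ is nonnegative, vanishes outside $\Omega^*$ and is continuous in $\Omega^*$. Moreover $|k|\lesssim\Phi$, and $k=1$ on $B_1$. Hence $k$ and $F$ belong to the algebra $\Hs\cap L^\infty$ and tend to zero at infinity. Finally, \eqref{eqH} becomes
\begin{equation}\label{eqk}
\E_0[k,\varphi]=\int_{\Omega^*}a^*w\varphi\qquad\text{for all }\varphi\in X^* .
\end{equation}

\subsection{A nonlocal differential inequality}

The function $\Phi^2=|y|^{\tau-N}$ is a Riesz kernel, so $(-\Delta)^{\tau/2}\Phi^2=\gamma'\delta_0$ for some $\gamma'>0$. Since $2s-\tau=\nu$, we have for $\eta\in C_c^\infty(\R^N)$
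\begin{equation}\label{riesz}
\Ds(\Phi^2*\eta)=\gamma'\Dn\eta,\qquad \gamma'\int\Phi\,\Dn\eta=\gamma\int\Phi^2\eta .
\end{equation}

\begin{proposition}\label{prop:key}
For every $0\le\eta\in C_c^\infty(\R^N)$,
\begin{equation}\label{key}
\gamma'\int_{\R^N}F\,\Dn\eta\geq2\gamma\int_{\Omega^*}\phi_a(y^*)\,\Phi(y)^2\,w(y)^2\,\eta(y)\dd y .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{Ground state representation.} Let $v\in\Hs\cap L^\infty$. Then $wv$ and $wv^2$ belong to $X^*$. We claim that
\begin{equation}\label{gsr}
\E^*[wv]\le\E_0[w^2v,v]+\tfrac12\E_0[F,v^2].
\end{equation}
By \eqref{eqk} with $\varphi=wv^2$, the left side equals $\E_0[wv]+\E_0[k,wv^2]$. If $s=1$, the product rule shows that both sides of \eqref{gsr} equal $\int w^2|\nabla v|^2$.

If $s<1$, then $\E_0[f,g]$ is a positive multiple of $\iint(f_1-f_2)(g_1-g_2)|y_1-y_2|^{-N-2s}\dd y_1\dd y_2$, where $f_i=f(y_i)$. Thus \eqref{gsr} follows by integrating
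\begin{align*}
(w_1v_1-w_2v_2)^2-(w_1-w_2)(w_1v_1^2-w_2v_2^2)&=w_1w_2(v_1-v_2)^2\le\tfrac12(w_1^2+w_2^2)(v_1-v_2)^2\\
&=(w_1^2v_1-w_2^2v_2)(v_1-v_2)-\tfrac12(w_1^2-w_2^2)(v_1^2-v_2^2).
\end{align*}

\textbf{Step 2:} \emph{A trial function bound for $H^*$.} Let $0\le\rho\in C_c^\infty(\R^N)$ and $v:=\Phi*\rho$. Then $\E_0[w^2v,v]=\gamma\int w^2v\rho$. We use \eqref{legendre*} with $f=\gamma w\rho$ and $u=wv$, and then \eqref{gsr}, to get
\[ \gamma\big(\Phi[w\rho]-H^*[w\rho]\big)\geq2\gamma\int w^2v\rho-\E^*[wv]\geq\gamma\int w^2v\rho-\tfrac12\E_0[F,v^2]. \]
On the other hand, $w(y)w(z)\le\frac12(w(y)^2+w(z)^2)$ implies $\Phi[w\rho]\le\int w^2v\rho$. Therefore
\begin{equation}\label{trial}
2\gamma H^*[w\rho]\le\E_0\big[F,(\Phi*\rho)^2\big].
\end{equation}

\textbf{Step 3:} \emph{Concentrating $\rho$.} Let $\rho_\delta$ be a standard radial mollifier and $v_\delta:=\Phi*\rho_\delta$. We apply \eqref{trial} to $\rho_\delta(\cdot-y)$ and integrate against $\eta(y)$. This gives
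\begin{equation}\label{trial2}
2\gamma\int\eta(y)\,H^*\big[w\rho_\delta(\cdot-y)\big]\dd y\le\E_0[F,v_\delta^2*\eta].
\end{equation}
At infinity $v_1^2-\Phi^2=\mathcal O(|y|^{-2\nu-2})$, and $2\nu<N<2\nu+2$. Hence $v_1^2-\Phi^2\in L^1$, and $\|v_\delta^2-\Phi^2\|_1=\mathcal O(\delta^\tau)$ by scaling. It follows that $v_\delta^2*\eta\to\Phi^2*\eta$ in $\Hs$ as $\delta\to0$. By \eqref{riesz}, the right side of \eqref{trial2} tends to the left side of \eqref{key}.

The kernel $H^*$ is bounded from below on $\Omega^*\times\Omega^*$, because $H_a$ is bounded from below and $\Phi\le1$ on $\Omega^*$. Thus
\[ H^*\big[w\rho_\delta(\cdot-y)\big]\geq-C\,(w*\rho_\delta)(y)^2 . \]
The right side is uniformly bounded, and it tends to zero for a.e.\ $y\notin\Omega^*$ by Lebesgue's differentiation theorem. For $y\in\Omega^*$, the left side tends to $w(y)^2\Phi(y)^2\phi_a(y^*)$ by continuity. Fatou's lemma in \eqref{trial2} now gives \eqref{key}.
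\end{proof}

\subsection{Comparison with a barrier}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Let $m:=m(a)\le\frac14$, $W:=\|w\|_\infty^2$ and $\tilde F:=F+2mW\Phi$. By \eqref{key} and the second identity in \eqref{riesz}, we have $\int\tilde F\Dn\eta\geq0$ for all $0\le\eta\in C_c^\infty(\R^N)$. Hence, for $\delta<\frac12$, the smooth bounded function $\tilde F_\delta:=\tilde F*\rho_\delta$ satisfies
\[ \Dn\tilde F_\delta\geq0\ \text{ in }\R^N,\qquad \tilde F_\delta\geq1\ \text{ in }B_{1/2},\qquad \tilde F_\delta\to0\ \text{ at infinity}. \]
Fix a nonzero $0\le\chi\in C_c^\infty(B_{1/2})$ so small that $\Psi:=|\cdot|^{-2s}*\chi\le1$. Since $2s=N-\nu$, the function $\Dn\Psi$ is a multiple of $\chi$. Moreover, $\Psi(y)\geq2c_0|y|^{-2s}$ for $|y|\geq1$, with $c_0=c_0(N,s)>0$.

Suppose that $\tilde F_\delta-\Psi$ is negative somewhere. Then it has a negative global minimum at some $y_0\notin B_{1/2}$. Since $0<\nu/2<1$, the singular integral formula gives $\Dn(\tilde F_\delta-\Psi)(y_0)<0$. But $\Dn\tilde F_\delta(y_0)\geq0=\Dn\Psi(y_0)$, a contradiction. Thus $\tilde F_\delta\geq\Psi$, and letting $\delta\to0$ we obtain
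\begin{equation}\label{Flower}
1-w(y)^2\geq2c_0|y|^{-2s}-2mW|y|^{-\nu}\qquad\text{for }y\in\Omega^* .
\end{equation}
As $|y|\geq1$ on $\Omega^*$, this implies $W\le1+2mW$, and hence $W\le2$. Finally, $1-w^2\le2k$ and $H_a(0,y^*)=|y|^\nu k(y)$. So \eqref{Flower} gives $H_a(0,y^*)\geq c_0|y^*|^\tau-2m$. This is \eqref{Hbound} off the diagonal, and on the diagonal there is nothing to prove.
\end{proof}

\section{Proof of Theorem \ref{thm:druet}}

The implication (i)$\Rightarrow$(ii) was noted after Proposition \ref{prop:UB}. By continuity of $H_a$, (i) implies (iv), and (iv) implies (i) by Theorem \ref{thm:H}.

The implication (ii)$\Rightarrow$(iii) is the classical argument from \cite{BN}. Let $u_n\rightharpoonup u$ be a minimizing sequence with $\|u_n\|_p=1$, and let $t:=\|u\|_p^p$. By Rellich's theorem and the Brezis--Lieb lemma,
\[ S(a)=\E_a[u]+\E_0[u_n-u]+o(1)\geq S(a)\,t^{2/p}+S\,(1-t)^{2/p}+o(1). \]
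Since $0<S(a)<S$, this forces $t=1$, and $u$ is a minimizer.

Now suppose that (i) fails. By Theorem \ref{thm:H}, $H_a>0$ off the diagonal. Hence $\J_a[f]>0$ for all $f\in\mathcal F$ vanishing outside $\Omega$. By \eqref{Ju}, $\mathcal S_a[u]>S$ for every $u\neq0$. Since $S(a)\le S$, both (ii) and (iii) fail. This proves the equivalences.

For \eqref{quant}, let $m:=m(a)$. If $mD^\nu>\frac14$, the bound follows from $S(a)>0$. Otherwise define $r\geq0$ by $c_0r^\tau=2mD^{2s}$. Then \eqref{Hbound} gives
\[ G_a(x,y)\le\Phi(x-y)+2m\one_{\{|x-y|<r\}}\le(1+2mr^\nu)\,\Phi(x-y). \]
By \eqref{dual}, $S/S(a)\le1+2mr^\nu$. As $mr^\nu=(2/c_0)^{\nu/\tau}(mD^\nu)^{2s/\tau}$, this proves \eqref{quant}.

Finally, let $S(a)=S$, so that $m(a)=0$. Let $\phi_a(x)=0$, with $a$ continuous at $x$. By Lemma \ref{lem:diag},
\[ H_a(x+h,x-h)=-\big(d_{N,s}\,a(x)+o(1)\big)|2h|^\tau\qquad\text{as }h\to0 . \]
Comparing with \eqref{Hbound}, we find $a(x)\le-c_0d_{N,s}^{-1}D^{-2s}$. \qed

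\section{Proof of the lower bound II: the blow-up limit}\label{sec:LB2}

From now on \eqref{Omega} holds and $a$ is critical.

\subsection{The size of the energy}\label{ssec:prelim}

By Lemma \ref{lem:green}, $\phi_b\to\phi_a$ uniformly as $\|b-a\|_\infty\to0$, and $\phi_a\to\infty$ at $\partial\Omega$. By Theorem \ref{thm:druet}, $\phi_a\geq0$, while $\inf\phi_{a-\eps}<0$ for small $\eps>0$. So $\Na$ is compact and nonempty, and $a<0$ on $\Na$ by the same theorem. Any given neighborhood of $\Na$ contains $\{\phi_b\le0\}$ once $b$ is close enough to $a$.

Let $b_n\to a$ in $L^\infty(\Omega)$ with $m(b_n)>0$. We put $\ell_n:=m(b_n)^{1/\tau}$ and $\Lambda_n:=\Lambda(b_n)$. By the above, $\ell_n\to0$, the supremum defining $\Lambda_n$ is attained, and $\Lambda_n\sim\ell_n^{2s}$.

If $\phi_b(x)<0$ and $a(x)<0$, a direct computation gives
\begin{equation}\label{Theta}
\mathcal R_b(x,\lambda)=-\sigma\,\Lambda_b(x)\,\Theta\Big(\frac{\lambda}{\lambda_b(x)}\Big),\qquad \Theta(t):=\frac{2s\,t^{-\nu}-\nu\,t^{-2s}}{\tau}.
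\end{equation}
The function $\Theta$ increases on $(0,1]$, decreases on $[1,\infty)$, and $\Theta(1)=1$. We apply Proposition \ref{prop:UB}(ii), along subsequences, with $x_n$ a maximum point of $\Lambda_{b_n}$ and $\lambda_n=\lambda_{b_n}(x_n)\sim\ell_n^{-1}$. This gives
\begin{equation}\label{upper}
\inf_{x,\lambda}\J_{b_n}[f_\xl]\le-(\sigma+o(1))\Lambda_n .
\end{equation}

\subsection{The matching lower bound}

\begin{proposition}\label{prop:LB}
Let $f_n\in\mathcal F$ vanish outside $\Omega$ and satisfy $\J_{b_n}[f_n]\le-c\Lambda_n$ for some $c>0$. Then for large $n$ there are $x_n\in\Omega$ and $\lambda_n\sim\ell_n^{-1}$ such that $\dist(x_n,\Na)\to0$,
\begin{equation}\label{close}
\|M^{-1}\Phi*f_n-U_{x_n,\lambda_n}\|^2\lesssim\mathcal D[f_n],
\end{equation}
and
\begin{equation}\label{lower}
\J_{b_n}[f_n]\geq\mathcal D[f_n]+\mathcal R_{b_n}(x_n,\lambda_n)+o(\Lambda_n).
\end{equation}
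\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{The concentration scale.} By Theorem \ref{thm:H} there is $R>0$ such that for large $n$
\begin{equation}\label{Hneg}
H_{b_n}(y,z)\geq-2\ell_n^\tau\one_{\{|y-z|<R\ell_n\}}\qquad\text{on }\Omega\times\Omega .
\end{equation}
Consider the kernels $I_t(y,z):=t^{-\nu}\one_{\{|y-z|<Rt\}}\le R^\nu\Phi(y-z)$. Their bilinear forms are bounded on $L^{p'}$ uniformly in $t>0$. By \eqref{Hneg}, $H_{b_n}[f_n]\geq-2\ell_n^{2s}I_{\ell_n}[f_n]$. Together with \eqref{J} and the hypothesis, this yields
\[ \mathcal D[f_n]\lesssim\ell_n^{2s},\qquad I_{\ell_n}[f_n]\gtrsim1 . \]
Lemma \ref{lem:stab} now provides $x_n\in\R^N$ and $\lambda_n>0$ such that \eqref{close} holds and
\[ \tilde f_n:=\lambda_n^{-N/p'}f_n(x_n+\cdot/\lambda_n)\to U^{p-1}\qquad\text{in }L^{p'} . \]
With $t_n:=\lambda_n\ell_n$ we obtain
\[ 1\lesssim I_{\ell_n}[f_n]=I_{t_n}[\tilde f_n]=I_{t_n}[U^{p-1}]+o(1)\lesssim\min\{t_n^{-\nu},t_n^{2s}\}+o(1), \]
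because $U^{p-1}\in L^1\cap L^\infty$. Hence $t_n\sim1$.

\textbf{Step 2:} \emph{The concentration point.} Since $f_n$ vanishes outside $\Omega$ and $\lambda_n\to\infty$, we have $\dist(x_n,\Omega)\to0$. It suffices to prove the remaining claims along subsequences for which $x_n\to x_0\in\overline\Omega$. With $K_n$ as in \eqref{Kn}, we have
\[ \lambda_n^{2s}H_{b_n}[f_n]=K_n[\tilde f_n]\le0 . \]
By \eqref{Hneg} and Step 1, $K_n\geq-CI_{t_n}$ wherever $K_n$ is defined. We use this bound outside $B_L\times B_L$ and find, for every fixed $L\geq1$,
\begin{equation}\label{tail}
K_n[\tilde f_n]\geq K_n[\tilde f_n\one_{B_L}]-C\|U^{p-1}\|_{L^{p'}(\R^N\setminus B_L)}+o(1),
\end{equation}
with $C$ independent of $L$. In particular, $K_n[\tilde f_n\one_{B_1}]$ is bounded from above.

Suppose that $x_0\notin\Na$. Then either $x_0\in\partial\Omega$ or $\phi_a(x_0)>0$. In both cases Lemma \ref{lem:green} gives $\delta>0$ such that, for large $n$, $H_{b_n}\geq\delta$ on a fixed neighborhood of $(x_0,x_0)$ in $\Omega\times\Omega$. Then $K_n[\tilde f_n\one_{B_1}]\geq\delta\lambda_n^\tau(\int_{B_1}\tilde f_n)^2\to\infty$, a contradiction. So $x_0\in\Na$.

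\textbf{Step 3:} \emph{Passing to the limit.} Now \eqref{Kexp} is available. We know that $\varrho_n\geq-t_n^\tau\geq-C$. The second line of \eqref{Kexp} therefore gives $|\varrho_n|\lesssim|\varrho_n(0)|+1$ on $B_L$. Since $\tilde f_n\to U^{p-1}$ in $L^1(B_L)$ and $U$ is even, \eqref{Kexp} yields
\[ K_n[\tilde f_n\one_{B_L}]=\Big(\int_{B_L}U^{p-1}+o(1)\Big)^2\varrho_n(0)-d_{N,s}\,a(x_0)\iint_{B_L\times B_L}U^{p-1}(y)U^{p-1}(z)|y-z|^\tau\dd y\dd z+o(1). \]
Taking $L=1$, we see that $\varrho_n(0)$ is bounded. We insert the formula into \eqref{tail} and let first $n$ and then $L$ tend to infinity. By Lemma \ref{lem:const},
\[ K_n[\tilde f_n]\geq M^2\big(\varrho_n(0)-\gamma^{-1}\kappa\,a(x_0)\big)+o(1). \]
In view of \eqref{J} and $\lambda_n^{-2s}\sim\Lambda_n$, this is \eqref{lower}.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
If $m(b)=0$, both sides vanish by Theorem \ref{thm:druet}. So let $b_n\to a$ with $m(b_n)>0$. Let $f_n\in\mathcal F$ be any functions vanishing outside $\Omega$ such that
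\begin{equation}\label{almostdual}
\J_{b_n}[f_n]=\inf_{\mathcal F}\J_{b_n}+o(\Lambda_n).
\end{equation}
By \eqref{upper}, Proposition \ref{prop:LB} applies, and
\begin{equation}\label{chain}
-(\sigma+o(1))\Lambda_n\geq\J_{b_n}[f_n]\geq\mathcal D[f_n]+\mathcal R_{b_n}(x_n,\lambda_n)+o(\Lambda_n).
\end{equation}
For large $n$ we have $a(x_n)<0$, so \eqref{chain} forces $\phi_{b_n}(x_n)<0$. By \eqref{Theta}, $\mathcal R_{b_n}(x_n,\lambda_n)\geq-\sigma\Lambda_n$. Hence $\inf_{\mathcal F}\J_{b_n}=-(\sigma+o(1))\Lambda_n$, and the theorem follows from \eqref{J}.

For later use, note that \eqref{chain} and \eqref{Theta} also give
\begin{equation}\label{rigid}
\mathcal D[f_n]=o(\Lambda_n),\qquad \Lambda_{b_n}(x_n)/\Lambda_n\to1,\qquad \lambda_n/\lambda_{b_n}(x_n)\to1 . \qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:V}]
Let $b=a+\eps V$. By \eqref{resolvent}, uniformly in $\Omega$,
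\begin{equation}\label{phiexp}
\gamma\phi_b=\gamma\phi_a+\eps Q_V-\eps^2R_V+\mathcal O(\eps^3),
\end{equation}
where $Q_V$ and $R_V$ are bounded and continuous. We evaluate $\Lambda_b$ on $\Na$ to bound $\Lambda(b)$ from below. To bound it from above, we use that $\phi_a\geq0$ and that $\{\phi_b<0\}$ accumulates only at $\Na$. This shows that $\eps^{-2s/\tau}\Lambda(b)$ tends to the maximum in \eqref{limV}. So \eqref{limV} follows from Theorem \ref{thm:energy}.

The function $\eps\mapsto S(a+\eps V)$ is concave and equals $S$ at $\eps=0$. If it is less than $S$ for all small $\eps>0$, it is therefore less than $S$ for all $\eps>0$. This proves (i). In case (ii), \eqref{phiexp} gives $\phi_b\geq0$ for small $\eps$, and Theorem \ref{thm:druet} applies.

In case (iii), we have $\gamma\phi_b=-\eps^2R_V+\mathcal O(\eps^3)$ on $Z$. If $R_V\not\equiv0$ on $Z$, then $\Lambda(b)\gtrsim\eps^{4s/\tau}$, which gives the first assertion. Under the non-degeneracy assumption, the Hessian of $\phi_a$ is positive definite on $Z$, so $Z$ is finite. By \eqref{phiexp}, the set $\{\phi_b<0\}$ accumulates only at $Z$. For $x_0\in Z$ and small $h$,
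\[ \gamma\phi_b(x_0+h)=\tfrac\gamma2\,h\cdot\nabla^2\phi_a(x_0)h+\eps\nabla Q_V(x_0)\cdot h-\eps^2R_V(x_0)+o(|h|^2+\eps^2). \]
We minimize over $h$ and apply Theorem \ref{thm:energy} to obtain the last formula.
\end{proof}

In the next two proofs we use that, for $b$ close to $a$ and $x$ in a compact subset of $\Omega$,
\begin{equation}\label{psi}
\|\psi^b_\xl-c_{N,s}L_b^{-1}f_\xl\|\lesssim\lambda^{-2s}\qquad\text{as }\lambda\to\infty.
\end{equation}
To see this, note that $c_{N,s}L_b^{-1}f_\xl=PU_\xl-L_b^{-1}(bPU_\xl)$, while $\psi^b_\xl=PU_\xl-\lambda^{-\nu/2}L_b^{-1}(bG_0^x)$ by Lemma \ref{lem:green}. It therefore suffices to bound the $L^{p'}(\Omega)$-norm of
\[ PU_\xl-\lambda^{-\nu/2}G_0^x=\big(U_\xl-\lambda^{-\nu/2}\Phi_x\big)-\big(U_\xl-PU_\xl-\lambda^{-\nu/2}H_0^x\big). \]
The first bracket has norm at most $\lambda^{-2s}\|U-\Phi\|_{p'}$, which is finite because $\nu<N/p'<\nu+2$. The second bracket is orthogonal to $\ths$ and is $\mathcal O(\lambda^{-\nu/2-2})$ outside $\Omega$. By the maximum principle it obeys this bound everywhere, and \eqref{psi} follows.

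\begin{proof}[Proof of Theorem \ref{thm:profile}]
We often drop the index $n$. By Theorem \ref{thm:energy}, $S-S(b)\sim\Lambda_n$.

\textbf{Step 1:} \emph{Reduction to $u\geq0$.} Replacing $u$ by $-u$ if necessary, we may assume $\|u_-\|_p\le\|u_+\|_p$. Then $\|u\|_p^2-\|u_+\|_p^2\le(2^{2/p}-1)\|u_-\|_p^2$, by convexity of $t\mapsto(1+t^{p/2})^{2/p}$ on $[0,1]$. Since $\E_b[u]\geq\E_b[u_+]+\E_b[u_-]$, we get from \eqref{almost}
\[ \E_b[u_-]\le S(b)\big(\|u\|_p^2-\|u_+\|_p^2\big)+o(\Lambda_n)\le(2^{2/p}-1)\E_b[u_-]+o(\Lambda_n). \]
Thus $\|u_-\|^2=o(\Lambda_n)$. As $|u|$ also satisfies \eqref{almost}, we may assume $u\geq0$.

\textbf{Step 2:} \emph{The profile.} By \eqref{Ju} and \eqref{almost}, the functions $f_n:=u_n^{p-1}$ satisfy \eqref{almostdual}. So we obtain $x_n$ and $\lambda_n$ as in Proposition \ref{prop:LB}, for which \eqref{rigid} holds. This gives the claims on the parameters. Next, by \eqref{relations} and \eqref{dual},
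\[ \E_b\big[u-c_{N,s}L_b^{-1}f\big]=\E_b[u]-2c_{N,s}A+\frac{c_{N,s}^2}{\gamma}G_b[f]\le c_{N,s}A\Big(\frac{\mathcal S_b[u]}{S}-2+\frac S{S(b)}\Big). \]
The last bracket equals $\frac{\mathcal S_b[u]-S(b)}S+\frac{(S-S(b))^2}{S\,S(b)}=o(\Lambda_n)$. Moreover, for $\varphi\in\ths$,
\[ \E_b\big[c_{N,s}L_b^{-1}(f-f_\xl),\varphi\big]=\E_0\big[M^{-1}\Phi*f-U_\xl,\varphi\big]. \]
Hence $\|L_b^{-1}(f-f_\xl)\|^2=o(\Lambda_n)$ by \eqref{close} and \eqref{rigid}. Together with \eqref{psi} and $\lambda^{-4s}=o(\Lambda_n)$, this proves \eqref{profile}.

\textbf{Step 3:} \emph{Linear perturbations.} Let $b=a+\eps V$ with $\min_\Na Q_V<0$. Then $\Lambda_n\sim\eps^{2s/\tau}$ and $\lambda\sim\eps^{-1/\tau}$. The difference $\psi^b_\xl-\psi^a_\xl=-\eps\lambda^{-\nu/2}L_b^{-1}(VG_a^x)$ has squared norm $\mathcal O(\eps^2\lambda^{-\nu})=o(\Lambda_n)$.

Pass to a subsequence with $x_n\to x_0\in\Na$. By \eqref{rigid} and \eqref{phiexp}, the quantity
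\[ \big(\gamma\phi_a(x_n)/\eps+Q_V(x_0)+o(1)\big)_-^{2s/\tau}\,|a(x_0)|^{-\nu/\tau} \]
tends to the maximum in \eqref{limV}, which is positive. Since $\phi_a\geq0$, the point $x_0$ attains this maximum and $\phi_a(x_n)=o(\eps)$. The limit of $\eps\lambda^\tau$ now follows from \eqref{rigid}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fail}]
We drop the index $n$, and it suffices to argue along subsequences. Let $g:=H_0^x-H_a^x$ and $t:=\lambda^{-\nu/2}\Pi_\xl g$. Then \eqref{DKprofile} reads $r=\alpha^{-1}u-\psi^a_\xl+t$.

\textbf{Step 1:} \emph{The size of $t$.} Let $Y$ be the span of $f_\xl$ and its first derivatives in $x$ and $\lambda$, evaluated at $(x,\lambda)=(0,1)$. This is a finite-dimensional subspace of $L^1\cap L^{p'}$, on which we fix a norm $|\cdot|$. We can write $t=L_0^{-1}\theta_\xl$, where $\theta=\theta_n\in Y$ and $\theta_\xl:=\lambda^{N/p'}\theta(\lambda(\cdot-x))$. By dominated convergence, the forms $\theta\mapsto G_0[\theta_\xl]$ converge on $Y$ to the positive definite form $\Phi[\theta]$. Hence $\|t\|\sim|\theta|$.

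Also by dominated convergence, if $\zeta_n$ is uniformly bounded on $\Omega$ and $\zeta_n(y)\to\zeta_0$ as $n\to\infty$ and $y\to x_0$, then
\begin{equation}\label{moment}
\int_\Omega\theta_\xl\,\zeta_n=\lambda^{-\nu/2}\Big(\zeta_0\int\theta+o(|\theta|)\Big)\qquad\text{uniformly in }\theta\in Y.
\end{equation}
This applies to $g$, with $\zeta_0=\phi_0(x_0)-\phi_a(x_0)=\phi_0(x_0)>0$. Therefore
\begin{align*}
\E_0[t,PU_\xl]&=\lambda^{-\nu/2}c_{N,s}\int_\Omega f_\xl\,g=\lambda^{-\nu}\big(\gamma\phi_0(x_0)+o(1)\big),\\
\|t\|^2&=\lambda^{-\nu/2}\int_\Omega\theta_\xl\,g=\lambda^{-\nu}\Big(\phi_0(x_0)\int\theta+o(|\theta|)\Big).
\end{align*}
The first line gives $|\theta|\gtrsim\lambda^{-\nu}$. The second then gives $|\theta|\sim\lambda^{-\nu}$ and $\int\theta\sim\lambda^{-\nu}$.

\textbf{Step 2:} \emph{Testing away from the bubble.} By Theorem \ref{thm:profile}, $u=\pm\psi^a_{x',\lambda'}+o(\lambda^{-s})$ in $\Hs$, where $\lambda'\sim\lambda$ and, along a subsequence, $x'\to x_0'\in\Na$. Near $x_0$ we have $a<0$ and $G_0^{x_0}>0$. So there is $\varphi\in C_c^\infty(\Omega\setminus\{x_0,x_0'\})$ with $\int aG_0^{x_0}\varphi\neq0$.

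On the support of $\varphi$, both $f_\xl$ and $f_{x',\lambda'}$ are $\mathcal O(\lambda^{-N/2-s})$. By \eqref{psi}, $\E_a[\psi^a_\xl,\varphi]$ and $\E_a[u,\varphi]$ are thus $o(\lambda^{-s})$. Consequently
\[ \E_a[r,\varphi]=\E_a[t,\varphi]+o(\lambda^{-s})=\int_\Omega\theta_\xl\big(\varphi+L_0^{-1}(a\varphi)\big)+o(\lambda^{-s}). \]
The function $\varphi+L_0^{-1}(a\varphi)$ is bounded and continuous, and its value at $x_0$ is $\gamma^{-1}\int aG_0^{x_0}\varphi\neq0$. By \eqref{moment} and Step 1, the last integral has modulus $\sim\lambda^{-3\nu/2}$. The condition $N\le8s/3$ says that $3\nu/2\le s$. Hence $\|r\|\gtrsim\lambda^{-3\nu/2}$, as claimed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hartree}]
The sharp Hardy--Littlewood--Sobolev inequality with exponent $\mu$ \cite{Li} reads $\|u\|_{(\mu)}\le\|u\|_p$. Its Euler--Lagrange equation says that $|\cdot|^{-\mu}*U_\xl^q$ is a constant multiple of $U_\xl^{p-q}$. We apply the Cauchy--Schwarz inequality for the positive definite kernel $|y-z|^{-\mu}$, and then Jensen's inequality. For $u\geq0$ this gives
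\[ \frac{\|u\|_{(\mu)}}{A^{1/p}}\geq\Big(\frac1A\int u^qU_\xl^{p-q}\Big)^{1/q}\geq\frac1A\int uf_\xl . \]
Choosing $u=L_b^{-1}f_\xl$, we find for coercive $b$
\[ S(b)\le S^\mu(b)\le\frac{\gamma A^{2/p'}}{G_b[f_\xl]}=\frac{S}{1-\J_b[f_\xl]/S}. \]
By Proposition \ref{prop:UB}(i) and Theorem \ref{thm:druet}, $S^\mu(b)\le S$, with equality exactly when $S(b)=S$. For non-coercive $b$ both infima are nonpositive. So the critical functions are the same.

By \eqref{upper} and Theorem \ref{thm:energy}, $S^\mu(b)=S(b)+o(\Lambda(b))$ as $b\to a$. This gives Theorem \ref{thm:energy} for $S^\mu$, and Theorem \ref{thm:V} follows as before. Finally, $\mathcal S_b\le\mathcal S_b^\mu$, so almost-minimizers for $S^\mu(b_n)$ satisfy \eqref{almost}.
\end{proof}

\appendix

\section{Green's function}\label{app:green}

\subsection{Construction and basic bounds}

Since $\Omega$ is an arbitrary bounded open set, we include the construction of $G_a$. Let $P$ be the orthogonal projection of $\Hs$ onto $\ths$. Because $s\le1$, we have $\E_0[u_+,u_-]\le0$. Testing with $u_-$ shows that $L_a^{-1}$ preserves positivity for coercive $a$. Testing with $u_-$ or $(u-t)_+$ gives the maximum principle: if $u\perp\ths$ and $u\geq0$, or $u\le t$ with $t\geq0$, holds a.e.\ outside $\Omega$, then the same holds a.e.\ in $\R^N$.

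For $x\in\Omega$, let $h_x\in\Hs$ be the function which is orthogonal to $\ths$ and equals $\Phi_x$ outside $\Omega$. Thus $h_x=(1-P)(\chi\Phi_x)$ whenever $1-\chi\in C_c^\infty(\Omega)$ and $\chi=0$ near $x$. This formula shows that $x\mapsto h_x$ is smooth from $\Omega$ to $\Hs$. We set
\[ H_0(x,y):=\gamma^{-1}\E_0[h_x,h_y],\qquad g_x:=\Phi_x-h_x . \]
The kernel $H_0$ is smooth and symmetric on $\Omega\times\Omega$, and $\phi_0>0$.

For $\eta\in C_c^\infty(\Omega)$ we have $\int\eta(y)h_y\dd y=(1-P)(\Phi*\eta)$, since both sides are orthogonal to $\ths$ and agree outside $\Omega$. Taking the scalar product with $h_x$ shows that $h_x=H_0(x,\cdot)$ in $\Omega$. It also follows that $\gamma L_0^{-1}\eta=P(\Phi*\eta)=\int\eta(y)g_y\dd y$, so $g_x=G_0^x$. By the maximum principle,
\[ 0\le h_x\le\dist(x,\partial\Omega)^{-\nu},\qquad 0\le g_x\le\Phi_x . \]
As $2\nu<N$, the map $x\mapsto g_x$ is bounded and continuous from $\Omega$ to $L^2(\Omega)$.

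For coercive $a$, we define a bounded symmetric form on $L^2(\Omega)$ and the regular part by
\begin{equation}\label{defH}
B_a(f,g):=\int_\Omega afg-\int_\Omega af\,L_a^{-1}(ag),\qquad H_a(x,y):=H_0(x,y)+\gamma^{-1}B_a(g_x,g_y).
\end{equation}

\begin{lemma}\label{lem:green}
Let $a,b\in L^\infty(\Omega)$ be coercive.
\begin{enumerate}
\item[(i)] $H_a$ is continuous and symmetric on $\Omega\times\Omega$, and $H_a-H_0$ is bounded. The function $G_a=\Phi(x-y)-H_a$ is the kernel of $\gamma L_a^{-1}$, and $0\le G_a\lesssim\Phi(x-y)$.
\item[(ii)] For $x\in\Omega$ we have $G_a^x=g_x-L_a^{-1}(ag_x)$ and $H_a^x\in\Hs\cap L^\infty$. Moreover,
\begin{equation}\label{eqH}
\E_0[H_a^x,\varphi]=\int_\Omega aG_a^x\varphi\qquad\text{for all }\varphi\in\ths .
\end{equation}
\item[(iii)] For all $x,y\in\Omega$,
\begin{equation}\label{resolvent}
\gamma(H_b-H_a)(x,y)=\int_\Omega(b-a)G_a^xG_a^y-\int_\Omega(b-a)G_a^x\,L_b^{-1}\big((b-a)G_a^y\big).
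\end{equation}
In particular, $H_b\to H_a$ uniformly as $\|b-a\|_\infty\to0$.
\item[(iv)] If \eqref{Omega} holds and $\xi\in\partial\Omega$, then $H_a(x,y)\to\infty$ as $x,y\to\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $V=b-a$, the resolvent identity gives $L_b^{-1}=L_a^{-1}-L_a^{-1}(V-VL_b^{-1}V)L_a^{-1}$. Applied to the pair $(0,a)$, it shows together with \eqref{defH} that $G_a$ is the kernel of $\gamma L_a^{-1}$. The rest of (i) is then immediate.

For (ii), the function $u=L_a^{-1}(ag_x)$ satisfies $u=L_0^{-1}(a(g_x-u))$. Hence $u(y)=\gamma^{-1}B_a(g_x,g_y)$ for a.e.\ $y\in\Omega$, that is, $H_a^x=h_x+u$. This gives all the claims in (ii).

By (ii), $x\mapsto G_a^x$ is bounded and continuous into $L^2(\Omega)$. So both sides of \eqref{resolvent} are continuous, and they agree a.e.\ by the resolvent identity. This proves (iii).

For (iv), let $E:=B_r(\xi)\setminus\Omega$ and $x,y\in\Omega\cap B_r(\xi)$. The function $\Phi*\one_E$ is orthogonal to $\ths$ and is bounded by $Cr^N\Phi_x$, with $C=C(N,s)$. By the maximum principle, $\Phi*\one_E\le Cr^Nh_x$. Evaluating at $y$ gives $H_0(x,y)\gtrsim r^{-N-\nu}|E|$. Since $N+\nu=2N-2s$, the claim follows from \eqref{Omega} and (i).
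\end{proof}

\subsection{The regular part near the diagonal}

Since $2\nu<N<2\nu+2$, scaling shows that for a constant $d_{N,s}\in(0,\infty)$
\begin{equation}\label{d}
\int_{\R^N}(\Phi_y-\Phi_z)^2=2\gamma\,d_{N,s}|y-z|^\tau .
\end{equation}
For the same reason, $\Phi_h^2+\Phi_{-h}^2-2\Phi^2$ is integrable, with $L^1$-norm $C|h|^\tau$. Its Fourier transform is a multiple of $(1-\cos(h\cdot\xi))|\xi|^{-\tau}$, which tends to zero at the origin. Hence
\begin{equation}\label{meanzero}
\int_{\R^N}\big(\Phi_h^2+\Phi_{-h}^2-2\Phi^2\big)=0 .
\end{equation}

\begin{lemma}\label{lem:diag}
Let $a\in L^\infty(\Omega)$ be coercive and continuous at $x_0\in\Omega$. As $y,z\to x_0$ and $\|b-a\|_\infty\to0$,
\begin{align}
H_b(y,z)&=\tfrac12\big(\phi_b(y)+\phi_b(z)\big)-\big(d_{N,s}\,a(x_0)+o(1)\big)|y-z|^\tau,\label{diag1}\\
\phi_b(y)+\phi_b(z)&=2\phi_b\big(\tfrac{y+z}2\big)+o(|y-z|^\tau).\label{diag2}
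\end{align}
\end{lemma}

\begin{proof}
Let $t:=|y-z|$ and $x:=(y+z)/2$. The forms $B_b$ are uniformly bounded on $L^2(\Omega)$. By smoothness of $y\mapsto h_y$, we have $g_y-g_z=\Phi_y-\Phi_z+\mathcal O(t)$ in $L^2(\Omega)$, and $t=o(t^{\tau/2})$.

The functions $t^{-\tau/2}(\Phi_y-\Phi_z)$ are bounded in $L^2$ and tend to zero in $L^2$ outside every neighborhood of $x_0$. As $p'<2$, they tend to zero in $L^{p'}(\Omega)$. So the term of $B_b$ containing $L_b^{-1}$ is negligible, and
\begin{equation}\label{Bdiff}
B_b(g_y-g_z,g_y-g_z)=\int_\Omega b\,(\Phi_y-\Phi_z)^2+o(t^\tau)=\big(2\gamma\,d_{N,s}\,a(x_0)+o(1)\big)t^\tau .
\end{equation}
By \eqref{defH},
\[ \gamma\big(\phi_b(y)+\phi_b(z)-2H_b(y,z)\big)=\|h_y-h_z\|^2+B_b(g_y-g_z,g_y-g_z), \]
and $\|h_y-h_z\|^2=\mathcal O(t^2)$. This proves \eqref{diag1}.

Since $\phi_0$ is smooth, $\gamma(\phi_b(y)+\phi_b(z)-2\phi_b(x))$ equals, up to $\mathcal O(t^2)$,
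\begin{equation}\label{second}
2B_b(g_x,g_y+g_z-2g_x)+B_b(g_y-g_x,g_y-g_x)+B_b(g_z-g_x,g_z-g_x).
\end{equation}
Let $\Sigma:=\Phi_y+\Phi_z-2\Phi_x$. Then $g_y+g_z-2g_x=\Sigma+\mathcal O(t^2)$ in $L^2(\Omega)$, and $\|\Sigma\|_{L^1(\Omega)}\lesssim t^{2s}|\log t|=o(t^\tau)$. By Lemma \ref{lem:green}(ii), $B_b(g_x,\Sigma)=\int_\Omega b(\Phi_x-H_b^x)\Sigma$, where $H_b^x$ is uniformly bounded. So the first term in \eqref{second} is $2\int_\Omega b\Phi_x\Sigma+o(t^\tau)$. We treat the other two terms by the first equality in \eqref{Bdiff}. Altogether, \eqref{second} equals
\[ \int_\Omega b\,\big(\Phi_y^2+\Phi_z^2-2\Phi_x^2\big)+o(t^\tau). \]
The functions $t^{-\tau}(\Phi_y^2+\Phi_z^2-2\Phi_x^2)$ are bounded in $L^1(\R^N)$, concentrate at $x_0$, and have integral zero by \eqref{meanzero}. This proves \eqref{diag2}.
\end{proof}

\section{Auxiliary computations}

\begin{lemma}\label{lem:const}
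With $\kappa$ as in \eqref{constants},
\[ \frac{\gamma\,d_{N,s}}{M^2}\iint U^{p-1}(y)U^{p-1}(z)|y-z|^\tau\dd y\dd z=\int_{\R^N}(\Phi^2-U^2)=\kappa . \]
\end{lemma}

\begin{proof}
Let $\omega$ be the even probability measure $M^{-1}U^{p-1}\dd y$. By \eqref{relations}, $\int\Phi_y\dd\omega(y)=U$. Hence, pointwise a.e.,
\[ \frac12\iint(\Phi_y-\Phi_z)^2\dd\omega(y)\dd\omega(z)=\frac12\int\big(\Phi_y^2+\Phi_{-y}^2-2\Phi^2\big)\dd\omega(y)+\Phi^2-U^2 . \]
We integrate over $\R^N$ and use \eqref{d} and \eqref{meanzero}. Fubini's theorem applies because $\int|y|^\tau\dd\omega<\infty$. This gives the first equality. For the second, we write $r^{-\nu}=\Gamma(\nu)^{-1}\int_0^\infty t^{\nu-1}e^{-tr}\dd t$ with $r=|y|^2$ and $r=1+|y|^2$, and obtain
\[ \int_{\R^N}(\Phi^2-U^2)=\frac{\pi^{N/2}}{\Gamma(\nu)}\int_0^\infty t^{-1-\tau/2}(1-e^{-t})\dd t=\kappa . \qedhere \]
\end{proof}

The last lemma uses the stability of the Sobolev inequality, due to Bianchi and Egnell \cite{BE} for $s=1$ and to Chen, Frank and Weth \cite[Theorem 1]{CFW} for all $0<s<N/2$. It states that there is $c>0$ such that for all $v\in\Hs$
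\begin{equation}\label{BE}
\|v\|^2-S\|v\|_p^2\geq c\,\inf\big\{\|v-\beta U_\xl\|^2:\beta\in\R,\ x\in\R^N,\ \lambda>0\big\}.
\end{equation}

\begin{lemma}\label{lem:stab}
Let $f_n\in\mathcal F$ with $\mathcal D[f_n]\to0$. Then there are $x_n\in\R^N$ and $\lambda_n>0$ such that \eqref{close} holds for large $n$, and $\lambda_n^{-N/p'}f_n(x_n+\cdot/\lambda_n)\to U^{p-1}$ in $L^{p'}(\R^N)$.
\end{lemma}

\begin{proof}
Let $v_n:=M^{-1}\Phi*f_n$ and $\delta_n:=\mathcal D[f_n]/S$. Then $\E_0[v_n,\varphi]=c_{N,s}\int f_n\varphi$ for $\varphi\in\Hs$. Thus
\[ \int f_nv_n=A(1-\delta_n),\qquad \|v_n\|^2=c_{N,s}A(1-\delta_n). \]
By H\"older's inequality, $\|v_n\|_p\geq A^{1/p}(1-\delta_n)$. Hence $\|v_n\|^2-S\|v_n\|_p^2\le c_{N,s}A\,\delta_n$. By \eqref{BE}, there are $\beta_n,x_n,\lambda_n$ with $\|v_n-\beta_nU_{x_n,\lambda_n}\|^2\lesssim\delta_n$. (If $\delta_n=0$, then $v_n$ is a Sobolev optimizer and so is itself of this form.) Comparing norms gives $\big||\beta_n|-1\big|\lesssim\delta_n^{1/2}$, and $\beta_n>0$ for large $n$ because $v_n\geq0$. This proves \eqref{close}.

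After rescaling, $v_n\to U$ in $\Hs$. So the rescaled functions $f_n$ converge to $U^{p-1}$ as distributions, and hence weakly in $L^{p'}$. They have the same $L^{p'}$-norm as $U^{p-1}$, so the convergence is strong by uniform convexity.
\end{proof}

\end{document}
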